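\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bM}{\mathbf M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\bs}{\backslash}
\newcommand{\Sh}{\mathrm{Sh}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}

\begin{document}
\title[The $\gamma$-factors for $SO_{2l}\times GL_n$]{On the Equality of the
Rankin-Selberg and Langlands-Shahidi $\gamma$-factors for $SO_{2l}\times GL_n$}
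\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaplan proved that the Rankin-Selberg $\gamma$-factor of a pair of irreducible
generic representations of $SO_{2l}\times GL_n$ over a $p$-adic field equals
Shahidi's $\gamma$-factor. We give a short local proof, for split and
quasi-split groups and all $l$ and $n$, with the exact normalization. We compose
one bilinear form with two intertwining operators and evaluate the result in two
ways. The proof uses no multiplicativity of the Rankin-Selberg factor, no
unramified or Archimedean computation, and no global integral. Multiplicativity,
and Kaplan's comparison of the g.c.d.\ with the $L$-function in the tempered
case, are consequences.
\end{abstract}
\maketitle

\section{Introduction}

In 1984 Shahidi \cite{Sh84} showed, by a local argument, that the
$\gamma$-factor of Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS} is a local
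coefficient. Rankin-Selberg integrals for generic representations of orthogonal
groups were then developed by Gelbart and Piatetski-Shapiro \cite{GPS}, Ginzburg
\cite{G} and Soudry \cite{So93,So00}. The local theory for
$SO_{2l}\times GL_n$ is the subject of Kaplan's thesis \cite{K}.

For these groups the comparison with Shahidi's factors has been indirect
\cite{K13,K,K15}, and so has the comparison for unitary groups by Morimoto
\cite{Mor} and by Cheng and Wang \cite{CW}. One proves multiplicativity in each
variable, treats the unramified, Archimedean and minimal cases, globalizes the
supercuspidal representations, and compares two global functional equations. In
\cite{K} multiplicativity alone is divided into seven cases. Each passes through
three functional equations, with changing domains of convergence.

We compare the two factors directly. Shahidi's factor measures an intertwining
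operator $\bM$ on $SO_{2l+2n}$, and the Rankin-Selberg factor measures an
intertwining operator $M$ on $SO_{2n+1}$. Restriction of sections from the first
group to the second gives an equivariant bilinear form $b_0$ on a pair of
induced representations. To any such form $b$ we attach two numbers $b^\sharp$
and $b^\flat$. Composition with $\bM$ divides $b^\sharp$ by the local
coefficient, and composition with $M$ multiplies $b^\flat$ by the unnormalized
Rankin-Selberg factor. The two numbers are related by a Fourier transform on
$F^n$, so their ratio is a $\gamma$-factor for $GL_n\times GL_n$. The theorem is
this relation for the composition of $b_0$ with both operators.

Several tools are borrowed. Kobayashi and Speh \cite{KS} compose symmetry
breaking operators, including restriction, with intertwining operators on both
groups, for real orthogonal groups of rank one. Passing from $\pi$ to an induced
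representation along an open orbit is the method of Soudry's multiplicativity
proofs and of \cite[\S15]{GGP} and \cite{MW}. The mirabolic module in
Claim~\ref{claim:sharp} comes from \cite{GPS}, and Lemma~\ref{lemma:exchange} is
the exchange of roots of \cite{JPSS,GRS}. The contribution here is their
combination into the identity \eqref{eq:basic}.

\subsection{Main results}
Let $F$ be a $p$-adic field with $q$ elements in its residue field, and let
$\psi$ be a nontrivial character of $F$. Fix $l,n\geq1$ and $\rho\in F^*$. Let
$G=SO_{2l}(F)$ be the quasi-split group of discriminant $\rho$, which is split
when $\rho$ is a square. Let $\pi$ be an irreducible representation of $G$,
generic for the character of Section~\ref{sec:reps}, and let $\tau$ be an
irreducible generic representation of $GL_n$. The Rankin-Selberg factor
$\gamma(\pi\times\tau,\psi,s)$ is recalled in Section~\ref{sec:integrals}. Its
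normalization in \cite[\S6.1]{K} is
\begin{equation}\label{eq:Gamma}
\Gamma(\pi\times\tau,\psi,s)=\bigl(\omega_\pi(-1)|\rho|^{s-\frac12}\lambda\bigr)^n
\omega_\tau(-1)^l\omega_\tau(\rho)\,\gamma(\pi\times\tau,\psi,s).
\end{equation}
Here $\omega_\pi,\omega_\tau$ are the central characters and
$\lambda=(-1,\rho)\gamma_\psi(\rho)$ is the Weil index of $\psi(x^2-\rho y^2)$.
This is Langlands' constant $\lambda(F(\sqrt\rho)/F,\psi)$ (\cite[\S1]{JL}), and
it equals $1$ in the split case. Let $\gamma^{\Sh}$ denote the factor of
\cite{Sh90}. The next three statements are Corollary~1.1 and Theorems~1.5 and 1.6
of \cite{K}.

\begin{theorem}\label{thm:main}
$\Gamma(\pi\times\tau,\psi,s)=\gamma^{\Sh}(\pi\times\tau,\psi,s)$.
\end{theorem}

Shahidi's factors are multiplicative (\cite[Theorem~3.5]{Sh90}) and agree with
those of \cite{JPSS} on general linear groups (\cite{Sh84}). This gives the
following.

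\begin{corollary}
Suppose that $\tau$ and $\pi$ are quotients of representations parabolically
induced from irreducible generic representations
$\tau_1\otimes\dots\otimes\tau_a$ and
$\sigma_1\otimes\dots\otimes\sigma_m\otimes\pi'$. Then, omitting $\psi$ and $s$,
\[
\Gamma(\pi\times\tau)=\prod_i\Gamma(\pi\times\tau_i)
=\Gamma(\pi'\times\tau)\prod_i\gamma(\sigma_i\times\tau)
\gamma(\widetilde\sigma_i\times\tau),
\]
where $\Gamma(\pi'\times\tau)=1$ if $\pi'$ is a representation of $SO_0$.\qed
\end{corollary}

The notation of the last statement is recalled in Section~\ref{sec:gcd}.

\begin{theorem}\label{thm:gcd}
Let $\pi$ and $\tau$ be tempered. Then $L(\pi\times\tau,s)/\gcd(\pi\times\tau,s)$
lies in $\C[q^{-s},q^s]$ and divides $M_\tau(s)^{-1}$. It equals $1$ if
$L(\tau,Sym^2,2s-1)^{-1}M(\tau,s)$ and
$L(\widetilde\tau,Sym^2,1-2s)^{-1}M(\widetilde\tau,1-s)$ are holomorphic.
\end{theorem}

We take for granted that the integrals converge in a half-plane and continue
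rationally, as the statement of Theorem~\ref{thm:main} already requires. Apart
from this we use only definitions from \cite{K}. The substantial results we quote
are multiplicity one for Bessel models, the functional equation for
$GL_n\times GL_n$, and the standard properties of Shahidi's factors listed in
Section~\ref{sec:coefficients}.

\subsection{Outline}
Section~\ref{sec:prelim} fixes the notation and normalizations.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:comparison} and
Theorem~\ref{thm:gcd} in Section~\ref{sec:gcd}.

\section{Preliminaries and notation}\label{sec:prelim}

The sign $\doteq$ means equality up to a positive constant which is independent
of $\pi$, $\tau$ and $s$. ``Almost all $s$'' means all $s$ outside a countable
set. Parabolic induction is normalized.

\subsection{The groups}
Let $\mathbf V$ be the quadratic space with basis
\[
y_1,\dots,y_n,\quad v_1,\dots,v_l,\quad e,\quad v_{l-1}^*,\dots,v_1^*,\quad
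y_n^*,\dots,y_1^*,
\]
in which the nonzero products are $(y_i,y_i^*)=(v_j,v_j^*)=(e,e)=1$ for $j<l$,
and $(v_l,v_l)=-\rho/4$. Put $v_l^*=-4v_l/\rho$, $V_j=\Span(v_1,\dots,v_j)$ and
$Y_j=\Span(y_1,\dots,y_j)$, where $y_j=0$ for $j>n$. Let $Y=Y_n$,
$Y^*=\Span(y_1^*,\dots,y_n^*)$, $V=(Y+Y^*)^\perp$ and $V'=Y+Fe+Y^*$. Our groups
are
\[
\bG=SO(\mathbf V),\qquad G=SO(V),\qquad H=SO(V'),\qquad GL_n=GL(Y)<H.
\]
The stabilizers of $Y$ and $Y^*$ in $\bG$ are $P=(GL_n\times G)N$ and
$\overline P=(GL_n\times G)\overline N$. The stabilizer of $Y$ in $H$ is
$Q=GL_n\ltimes U$. Let $Z<GL_n$ be the upper unitriangular subgroup and
$U_H=ZU$. Set
\[
\bB=\{g\in\bG:gv_j\in v_j+V_{j-1}\text{ for all }j\le l\}=D\rtimes H,
\qquad U_G=\bB\cap G,
\]
where $D$ is the unipotent subgroup acting trivially on $V_{l-1}^\perp/V_{l-1}$.
Write $g_H$ for the $H$-component of $g\in\bB$. Most of our characters are
restrictions of the functions
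\[
\psi_Y(g)=\psi\Bigl(\sum_{i<n}(gy_{i+1},y_i^*)\Bigr),\qquad
\psi_V(g)=\psi\Bigl(\sum_{j<l}(gv_{j+1},v_j^*)\Bigr).
\]

Let $\varepsilon$ be the reflection in $e$. Define $w\in H$ by
\[
wy_i=(-1)^{n+1-i}y^*_{n+1-i},\qquad wy^*_i=(-1)^{n+1-i}y_{n+1-i},\qquad
we=(-1)^ne.
\]
Then $w^2$ is the scalar $(-1)^{n-1}\in GL_n$. The map $g\mapsto g^w=wgw^{-1}$
preserves $(Z,\psi_Y)$ and $(U_G,\psi_V)$.

\subsection{Representations}\label{sec:reps}
Fix nonzero Whittaker functionals $\Upsilon$ and $\Upsilon'$ on $\tau$, for
$\psi_Y$ and $\psi_Y^{-1}$ respectively, and $\Upsilon_\pi$ on $\pi$, for
$(U_G,\psi_V^{-1})$. We identify vectors of $\pi$ with their Whittaker functions
$W$. The same functionals serve for the twists $\tau^w(a)=\tau(a^w)$ and
$\pi^w(g)=\pi(g^w)$. Since $\tau^w\cong\widetilde\tau$ (\cite[\S7]{BZ1}), we can
fix a nondegenerate form on the space of $\tau$ such that
$\langle\tau(a)\zeta',\tau(a^w)\zeta\rangle=\langle\zeta',\zeta\rangle$. Put
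\begin{gather*}
\sigma=\tau|\det|^{s-\frac12},\qquad\varrho=\tau|\det|^{s-1},\qquad
\Omega=\omega_\sigma,\qquad W_\zeta(a)=\Upsilon(\sigma(a)\zeta),\\
I(\sigma)=\Ind_Q^H\sigma,\qquad
\Pi=\Ind_{\overline P}^{\bG}(\varrho\otimes\pi),\qquad
\Pi'=\Ind_{\overline P}^{\bG}(\varrho^w\otimes\pi^w).
\end{gather*}
Definitions made for $\sigma$ or for $(\varrho,\pi,\Pi)$ apply equally to
$\sigma^w$ or to $(\varrho^w,\pi^w,\Pi')$. Passing from $\sigma$ to $\sigma^w$
replaces $(\tau,s)$ with $(\widetilde\tau,1-s)$.

The intertwining operators $M=M(\tau,s):I(\sigma)\to I(\sigma^w)$ and
$\bM:\Pi\to\Pi'$ are the meromorphic continuations of
\[
Mf(h)=\int_Uf(wuh)\,du,\qquad\bM\varphi(g)=\int_N\varphi(uwg)\,du.
\]
Each induced representation has a unique Whittaker functional up to a scalar. It
is given by the Jacquet integral:
\[
W_f(h)=\int_U\Upsilon(f(wuh))\psi^{-1}((ue,y_n^*))\,du,\qquad
W_\varphi(g)=\int_N(\Upsilon'\otimes\Upsilon_\pi)(\varphi(ug))
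\psi((uv_1,y_n^*))\,du.
\]
The local coefficients (\cite{Sh81}) are defined by $W_f=C_HW_{Mf}$ and
$W_\varphi=C_{\bG}W_{\bM\varphi}$. The operators $M^*(\tau,s)=C_HM$ and
$M^*(\widetilde\tau,1-s)$ are mutually inverse.

We also use the following from \cite[\S3]{BZ2}. Let $\vartheta$ be a smooth
representation of a mirabolic group with a one-dimensional space of Whittaker
functionals. It has a unique subrepresentation $\vartheta^{nd}$ isomorphic to the
irreducible representation compactly induced from a generic character. The
isomorphism is given by taking Whittaker functions, and
$\vartheta\mapsto\vartheta^{nd}$ is functorial. The stabilizer in $GL_n$ of a
nonzero $y$ in $Y$ or $Y^*$ is a mirabolic group. Denote the corresponding
subspace $\varrho^{nd}$ by $\varrho[y]$, and put $\varrho[0]=0$.

\subsection{The integrals}\label{sec:integrals}
We define the Bessel group $B$, a character $\theta$ of $B$, and a homomorphism
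$p\mapsto(p_G,p_H)$ from $B$ to $G\times H$.

\emph{The case $l>n$.} Embed $V'$ in $V$ by $y_i\mapsto-v_i$,
$y_i^*\mapsto-v_i^*$, $e\mapsto e$. Let
\[
B=\{p\in G:pv_j\in v_j+\Span(v_{n+1},\dots,v_{j-1}),\ n<j\le l\},\qquad
\theta(p)=\psi\Bigl(\sum_{n<j<l}(pv_{j+1},v_j^*)\Bigr).
\]

\emph{The case $l\le n$.} Embed $V$ in $V'$ by $v_j\mapsto-y_j$ and
$v_j^*\mapsto-y_j^*$ for $j<l$, $v_l\mapsto\frac\rho4y_l^*-\frac12y_l$ and
$e\mapsto e$. Put $z_l=y_l^*+\frac2\rho y_l$ and $z_j=y_j^*$ for $j>l$. Let
\[
B=\{p\in H:pz_j\in z_j+\Span(z_{j+1},\dots,z_n),\ l\le j\le n\},\qquad
\theta(p)=\psi\Bigl(\sum_{l\le j<n}(pz_j,y_{j+1})\Bigr).
\]

In each case $B$ is the semidirect product of the smaller of $G$ and $H$ with a
unipotent group. The map to $G\times H$ consists of the inclusion and the
projection. Let $B_0$ be the preimage of $U_G\times U_H$. The Rankin-Selberg
integral is
\[
\Psi(W,f)=\int_{B_0\bs B}W(p_G)\,\Upsilon(f(p_H))\,\theta(p)\,dp
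\qquad(W\in\pi,\ f\in I(\sigma)).
\]
It converges absolutely for $\Re(s)\gg0$, is rational in $q^{-s}$, and satisfies
\begin{equation}\label{eq:equivariance}
\Psi(p_GW,p_Hf)=\theta^{-1}(p)\Psi(W,f)\qquad(p\in B).
\end{equation}
For almost all $s$ the representation $I(\sigma)$ is irreducible
(\cite[Th\'eor\`eme~3.2]{Sau}). The forms satisfying \eqref{eq:equivariance} then
make up a space of dimension at most one (\cite{AGRS,W12}, \cite[\S15]{GGP}).
Hence $\Psi(W,Mf)=\gamma_0\Psi(W,f)$ for some $\gamma_0\in\C(q^{-s})$.

These are the integrals of \cite[Definition~5.1]{K}, where $v_l$ is the vector
$e_\gamma$ of \cite[\S2.1.2]{K}. To match the two, conjugate by the element
$w^{l,n}$ or $w_{l,n}$ of that definition. The embedding of \cite{K} then differs
from ours by the scalar $-1\in GL_n$ if $l>n$, and by the scalar $-\rho/2$ and a
power of $\varepsilon$ if $l\le n$. Conjugation by $\varepsilon$ commutes with
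$M$ and does not affect $\gamma_0$. A scalar $a$ multiplies $\gamma_0$ by
$\Omega(a)^{-2}$. Finally, the functional equation \cite[(6.1)]{K} uses $M^*$,
and contains an extra factor $\Omega(\rho/2)^{-2}$ exactly when $l>n$. So in all
cases
\begin{equation}\label{eq:gamma}
\gamma(\pi\times\tau,\psi,s)=\Omega(\rho/2)^{-2}\,C_H\,\gamma_0.
\end{equation}

\subsection{The local coefficients}\label{sec:coefficients}
Fix a pinning $(X_\alpha)$ in which the Whittaker character is
$\psi(\sum x_\alpha)$. Represent a Weyl element by the product $\tilde w$, along
a reduced word, of the elements
$\tilde w_\alpha=\exp(X_\alpha)\exp(-X_{-\alpha})\exp(X_\alpha)$. Suppose that
$\tilde w^{-1}$ replaces $w$ in the intertwining and Jacquet integrals. Then, by
\cite[Theorem~3.5]{Sh90}, the local coefficients of $\Ind_Q^H(\tau|\det|^z)$ and
$\Ind_P^{\bG}(\tau|\det|^z\otimes\pi)$ are, for suitable measures,
\begin{equation}\label{eq:Shahidi}
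\gamma(\tau,Sym^2,\psi,2z)\qquad\text{and}\qquad
\lambda^{-n}\gamma^{\Sh}(\pi\times\tau,\psi,z)\,\gamma(\tau,\wedge^2,\psi,2z).
\end{equation}
See \cite[\S2]{AGIKMS} for these conventions. (For split $SO_2$, the factor
$\gamma^{\Sh}$ is the product of the factors of the two characters $\pi^{\pm1}$.)

The factor $\gamma^{\Sh}$ is unchanged when $\pi$ is conjugated by $\varepsilon$,
hence also when $\pi$ is replaced by $\widetilde\pi$ (\cite[Chapter~4]{MVW}).
Each of Shahidi's factors is inverted by
$(\tau,\psi,z)\mapsto(\widetilde\tau,\psi^{-1},1-z)$, and changes at most by a
sign under $\psi\mapsto\psi^{-1}$ (\cite{Sh90}). Lastly, the factor of
\cite{JPSS} satisfies
\begin{equation}\label{eq:square}
\gamma(\tau\times\tau,\psi,z)=\gamma(\tau,Sym^2,\psi,z)\,
\gamma(\tau,\wedge^2,\psi,z).
\end{equation}
This follows from \cite{Sh84,Sh90}, and is also immediate from \cite{CST}.

\begin{lemma}\label{lemma:coefficients}
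$C_H/C_{\bG}\doteq\Omega((-1)^l\rho/4)\,\omega_\pi(-1)^n\lambda^{-n}\,
\gamma^{\Sh}(\pi\times\tau,\psi,s)\,\gamma(\tau\times\tau,\psi,2s-1)$.
\end{lemma}

\begin{proof}
We compare $w$ with $\tilde w^{-1}$. In $\bG$ the Weyl element is fixed by
$\varepsilon$, so it has a reduced word in which the last two simple reflections
always occur together. We treat this pair as one reflection, whose root vector is
the sum of the two root vectors. The sum kills $e$ and sends $v_l/2$ to the basis
vector preceding $v_l$. In particular $\tilde w$ fixes $e$.

Both $w$ and $\tilde w^{-1}$ preserve the pinning of $GL_n$, so on $Y$ they
differ by a scalar. To find it, follow the highest weight vector $y_1$ along the
reduced word. On a vector of $\alpha$-weight $k$ killed by $X_\alpha$, the
element $\tilde w_\alpha^{-1}$ acts as $X_{-\alpha}^k/k!$. The nontrivial steps
are therefore $x\mapsto x'$ and $x'^*\mapsto-x^*$, for consecutive $x,x'$ among
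$y_1,\dots,y_n,v_1,\dots,v_{l-1}$, and one middle step $x\mapsto-2(v,v)x^*$. Here
$v=e$ for $H$ and $v=v_l/2$ for $\bG$. Thus $\tilde w^{-1}y_1$ is $-2y_n^*$ in
$H$ and $(-1)^{l-1}\frac\rho8y_n^*$ in $\bG$, while $wy_1=(-1)^ny_n^*$.

In $\bG$, the element $\tilde w$ also fixes the pinning of $SO(V\cap e^\perp)$.
It acts on $V\cap e^\perp$ by a sign, and $\det\tilde w=1$ shows that the sign is
$(-1)^n$. Altogether $\tilde w^{-1}=wm$, where $m$ is the central element of the
Levi subgroup given by
\[
m=(-1)^{n+1}2\in GL_n\quad\text{for }H,\qquad
m=\bigl((-1)^{n+l+1}\rho/8,\ (-1)^n\bigr)\in GL_n\times G\quad\text{for }\bG.
\]
Up to $\doteq$, using $w$ instead of $wm$ multiplies a local coefficient by the
value at $m$ of the central character of the inducing representation. The map
$\varphi\mapsto\varphi(w^{-1}\,\cdot)$ identifies $\Pi$ with
$\Ind_P^{\bG}(\widetilde\tau|\det|^{1-s}\otimes\pi^w)$, and there the additive
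character is $\psi^{-1}$, which inverts $\lambda$. Hence \eqref{eq:Shahidi} gives
\begin{align*}
C_H&\doteq\Omega((-1)^{n+1}2)\,\gamma(\tau,Sym^2,\psi,2s-1),\\
C_{\bG}^{-1}&\doteq\Omega((-1)^{n+l+1}\rho/8)\,\omega_\pi(-1)^n\lambda^{-n}\,
\gamma^{\Sh}(\pi\times\tau,\psi,s)\,\gamma(\tau,\wedge^2,\psi,2s-1).
\end{align*}
Multiply and use \eqref{eq:square}.
\end{proof}

\subsection{Functional equation for $GL_n\times GL_n$}
Let $GL_n$ act on $\cS(\varrho)=C_c^\infty(Y,\varrho)$ by
$(a\Phi)(y)=|\det a|^{-1/2}\varrho(a)\Phi(a^{-1}y)$. For $y^*\in Y^*$ put
$\widehat\Phi(y^*)=\int_Y\Phi(y)\psi((y,y^*))\,dy$, with the self-dual measure.
Define
\begin{align*}
\cS^\flat&=\{\Phi:\Phi(y)\in\varrho[y]\text{ for all }y\in Y\},&
\Phi^\flat(a)&=\Upsilon'\bigl((a\Phi)(y_1)\bigr),\\
\cS^\sharp&=\{\Phi:\widehat\Phi(y^*)\in\varrho[y^*]\text{ for all }y^*\in Y^*\},&
\Phi^\sharp(a)&=\Upsilon'\bigl(\widehat{a\Phi}(y_n^*)\bigr).
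\end{align*}
Let $\bullet$ be $\flat$ or $\sharp$. By induction in stages,
$\Phi\mapsto\Phi^\bullet$ is an isomorphism of $\cS^\bullet$ onto the compactly
induced representation $\ind_Z^{GL_n}\psi_Y^{-1}$. The Whittaker functional of
$\sigma$ is unique. So every invariant bilinear form $t$ on
$\cS(\varrho)\times\sigma$ determines scalars $t^\flat$ and $t^\sharp$ such that
\begin{equation}\label{eq:constants}
t(\Phi,\zeta)=t^\bullet\int_{Z\bs GL_n}\Phi^\bullet(a)W_\zeta(a)\,da
\qquad(\Phi\in\cS^\bullet).
\end{equation}

\begin{lemma}\label{lemma:JPSS}
For almost all $s$, every invariant form $t$ on $\cS(\varrho)\times\sigma$
satisfies
\[
t^\sharp=\omega_\tau(-1)^{n-1}\gamma(\tau\times\tau,\psi,2s-1)\,t^\flat.
\]
\end{lemma}

\begin{proof}
Denote the integral in \eqref{eq:constants}, for an arbitrary $\Phi$, by
$T_\bullet(\Phi,\zeta)$. Let $\Phi=\Phi_0\otimes\zeta'$ with $\Phi_0$ scalar
valued. Then $T_\sharp$ is the integral of \cite{JPSS} for $\tau\times\tau$ at
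$2s-1$, with the Schwartz function $\widehat\Phi_0$. Substitute
$J_n{}^ta^{-1}$ for $a$, where $J_n$ is the antidiagonal permutation matrix. This
turns $T_\flat$ into the dual integral at $2-2s$; the sign in Fourier inversion
is immaterial because $\omega_\tau(-1)^2=1$. By \cite[(2.7)]{JPSS}, the
continuations satisfy
$T_\flat=\omega_\tau(-1)^{n-1}\gamma(\tau\times\tau,\psi,2s-1)T_\sharp$. By
\cite[(2.10)]{JPSS}, for almost all $s$ each of them spans the invariant forms.
Hence $t=t^\sharp T_\sharp=t^\flat T_\flat$.
\end{proof}

\section{Comparison of the $\gamma$-factors}\label{sec:comparison}

\subsection{Bessel forms}\label{sec:forms}
For $g\in\bG$ let $\xi(g)\in\Hom(V_l,Y)$ be the $Y$-component of $g|_{V_l}$. Put
$N_k=\{u\in N:\xi(u)V_k=0\}$. Let $R=\Hom(Y,V_{l-1})$, regarded as a unipotent
subgroup of $GL(Y+V_{l-1})<\bG$. It lies in $D\cap\overline N$ and is the product
of the subgroups $R_k=\Hom(Y,Fv_k)$, $k<l$.

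Let $\cP<\bG$ consist of the elements which preserve $Y+V_{l-1}$ and fix $v_l$
and $e$ modulo this space. Restriction to $Y\oplus V_l$ maps $\cP$ onto a
mirabolic subgroup of $GL_{n+l}$. The kernel is $K=(K\cap U_G)\ltimes N_l$. For
$1\le k\le l$ let
\[
A_k=U_GN_kR_1\cdots R_{k-1}.
\]
This is the preimage in $\cP$ of the unipotent radical attached to the flag
$V_1\subset\dots\subset V_{k-1}\subset V_k+Y\subset\dots\subset V_l+Y$, and
$\psi_V$ is a character of it. Note that $A_1<P$ and $A_l=DU$.

\begin{lemma}\label{lemma:exchange}
On any smooth representation of a group containing all the $A_k$, the formulas
\[
\beta(\varphi)=\int_R\alpha(r\varphi)\,dr,\qquad
\alpha(\varphi)=\int_{N_l\bs N_1}\beta(u\varphi)\,du
\]
define, for suitable measures, inverse bijections between the
$(A_1,\psi_V^{-1})$-equivariant functionals $\alpha$ and the
$(A_l,\psi_V^{-1})$-equivariant functionals $\beta$. The integrands vanish
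outside compact sets depending only on the stabilizer of $\varphi$.
\end{lemma}

\begin{proof}
Let $k<l$, $r\in R_1\cdots R_k$ and $u\in N_k$. The commutator of $r$ and $u$
acts trivially on $Y$ and by $1+r\xi(u)$ on $V_l$. So it lies in $U_GN_l$, and
$\psi_V$ takes on it the value $\psi((r\xi(u)v_{k+1},v_k^*))$. This is a perfect
duality between $R_k$ and $N_{k+1}\bs N_k$.

These two groups are the quotients of $A_{k+1}$ and $A_k$ by $A_k\cap A_{k+1}$.
They generate a Heisenberg group, which acts with a nontrivial central character
on the $(A_k\cap A_{k+1},\psi_V^{-1})$-coinvariants. By the Stone-von Neumann
theorem this module is a multiple of $C_c^\infty(R_k)$. There the $N_k$-invariant
functional is evaluation at $0$, the $R_k$-invariant functional is the integral,
and each is the average of the other. Composing for $k=1,\dots,l-1$ gives the two
formulas.

For the supports, take $u\in N_{l-1}$ small enough to fix $\varphi$. The
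commutator formula shows that $\alpha(r\varphi)=0$ unless the $R_{l-1}$-component
of $r$ is bounded. This leaves finitely many translates of $\varphi$, and we
continue with $N_{l-2},\dots,N_1$. For $\beta(u\varphi)$ use small elements of
$R_1,\dots,R_{l-1}$ in the same way.
\end{proof}

A \emph{Bessel form} on $\Pi\times I(\sigma)$ is a bilinear form $b$ such that
$b(g\varphi,g_Hf)=\psi_V^{-1}(g)b(\varphi,f)$ for $g\in\bB$. By Frobenius
reciprocity the Bessel forms are exactly the forms
\[
b(\varphi,f)=\int_{Q\bs H}\beta(h\varphi,f(h))\,dh,
\]
where $\beta$ is a form on $\Pi\times\sigma$ which is
$(A_l,\psi_V^{-1})$-equivariant in $\varphi$ and transforms under $GL_n$ by
$\delta_Q^{1/2}=|\det|^{n/2}$. By Lemma~\ref{lemma:exchange} they correspond
bijectively to the forms $\alpha$ on $\Pi\times\sigma$ which are
$(A_1,\psi_V^{-1})$-equivariant in $\varphi$ and satisfy
\[
\alpha(a\varphi,\sigma(a)\zeta)=\mu(a)\alpha(\varphi,\zeta),\qquad
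\mu=|\det|^{\frac n2+l-1}=\delta_P^{1/2}|\det|^{-1/2}.
\]

Let $\Pi^{op}\cong C_c^\infty(N,\varrho\otimes\pi)$ be the space of sections
supported in $\overline PN$. For $\varphi\in\Pi^{op}$ put
\[
\Phi_\varphi(y)=\int_{\{u\in N:\ \xi(u)v_1=y\}}\Upsilon_\pi(\varphi(u))\,du.
\]
The map $\varphi\mapsto\Phi_\varphi$ identifies the
$(A_1,\psi_V^{-1})$-coinvariants of $\Pi^{op}$ with $\cS(\varrho)$, and
$\Phi_{a\varphi}=\mu(a)\,a\Phi_\varphi$. Hence on $\Pi^{op}$ we have
$\alpha(\varphi,\zeta)=t(\Phi_\varphi,\zeta)$ for a unique invariant form $t$ on
$\cS(\varrho)\times\sigma$. We define
\[
b^\sharp=t^\sharp,\qquad b^\flat=t^\flat.
\]

\subsection{The basic identity}
The form
$\alpha_0(\varphi',\zeta)=\langle\Upsilon_\pi(\varphi'(w^{-1})),\zeta\rangle$ on
$\Pi'\times\sigma^w$ has the equivariance required of $\alpha$. Let $b_0$ be the
corresponding Bessel form on $\Pi'\times I(\sigma^w)$. We write $b\circ\bM$ and
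$b\circ M$ for composition in the first and second variable. The following claims
hold for almost all $s$, and are proved in Section~\ref{sec:claims}.

\begin{claim}\label{claim:start}
There is $c\neq0$, independent of $s$, such that $(b_0\circ\bM)^\flat\doteq c$
and $(b_0\circ M)^\sharp\doteq\omega_\tau(-1)^{n-1}c$.
\end{claim}

\begin{claim}\label{claim:sharp}
For a Bessel form $b$ on $\Pi'\times I(\sigma)$,
$(b\circ\bM)^\sharp=C_{\bG}^{-1}b^\sharp$.
\end{claim}

\begin{claim}\label{claim:flat}
For a Bessel form $b$ on $\Pi\times I(\sigma^w)$,
$(b\circ M)^\flat\doteq\gamma_0b^\flat$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b(\varphi,f)=b_0(\bM\varphi,Mf)$. The claims give
\[
b^\sharp\doteq C_{\bG}^{-1}\omega_\tau(-1)^{n-1}c,\qquad
b^\flat\doteq\gamma_0c.
\]
Lemma~\ref{lemma:JPSS} now yields the identity of rational functions
\begin{equation}\label{eq:basic}
C_{\bG}^{-1}\doteq\gamma_0\,\gamma(\tau\times\tau,\psi,2s-1).
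\end{equation}
Together with \eqref{eq:gamma} and Lemma~\ref{lemma:coefficients}, this shows
\[
\gamma(\pi\times\tau,\psi,s)\doteq\Omega((-1)^l\rho)^{-1}\omega_\pi(-1)^n
\lambda^{-n}\gamma^{\Sh}(\pi\times\tau,\psi,s).
\]
By \eqref{eq:Gamma}, $\Gamma=\kappa\gamma^{\Sh}$ for some $\kappa>0$ independent
of $\pi$, $\tau$ and $s$. Multiply the equalities for $(\tau,s)$ and
$(\widetilde\tau,1-s)$. The product of the two factors $\Gamma$ is
$\lambda^{2n}=\pm1$, because the normalized operators are mutually inverse. The
product of the two factors $\gamma^{\Sh}$ is also $\pm1$. Hence $\kappa=1$.
\end{proof}

\subsection{Proofs of claims}\label{sec:claims}

\begin{proof}[Proof of Claim~\ref{claim:start}]
For $\varphi\in\Pi^{op}$ we have $\bM\varphi(w^{-1})=\int_N\varphi(u)\,du$. So up
to a positive constant the form $t$ attached to $b_0\circ\bM$ is
\[
t_1(\Phi,\zeta)=\int_Y\langle\Phi(y),\zeta\rangle\,dy.
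\]
It is nonzero on $\cS^\flat$, as one sees by taking $\Phi$ supported near $y_1$.
Put $c=t_1^\flat\neq0$. Neither $t_1$ nor the integral in \eqref{eq:constants}
for the pair $(\varrho,\sigma^w)$ depends on $s$, so neither does $c$.

Now let $\varphi'\in(\Pi')^{op}$. The form $\beta_0$ attached to $b_0$ satisfies
\[
\beta_0(h\varphi',\zeta)=\int_R\langle\Upsilon_\pi(\varphi'(w^{-1}rh)),
\zeta\rangle\,dr.
\]
If $w^{-1}rh\in\overline PN$, then $h^{-1}r^{-1}Y$ is in duality with $Y$. So is
$h^{-1}Y$, which agrees with it modulo $V_{l-1}$. Hence this section on $H$ is
supported in the open cell $Qw^{-1}U$. The transpose of $M$ is the intertwining
operator defined with $w^{-1}$ (\cite[\S IV.1]{W03}). On such a section, its
value at the identity is given by a compactly supported integral. So the form
$\beta$ attached to $b_0\circ M$ satisfies
\[
\beta(\varphi',\zeta)\doteq\int_U\int_R
\langle\Upsilon_\pi(\varphi'(w^{-2}r^wu)),\zeta\rangle\,dr\,du
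\doteq\omega_\tau(-1)^{n-1}\int_{N_l}
\langle\Upsilon_\pi(\varphi'(u)),\zeta\rangle\,du,
\]
since $N_l=R^wU$. By Lemma~\ref{lemma:exchange}, $\alpha$ is given by the same
integral over $N_1$. That is, $t\doteq\omega_\tau(-1)^{n-1}t_2$, where
$t_2(\Phi,\zeta)=\langle\Phi(0),\zeta\rangle$.

For $\Phi\in\cS(\varrho^w)$ define $\Phi_1\in\cS(\varrho)$ by
$\Phi_1(y)=\widehat\Phi((-1)^nwy)$. This map carries $\cS^\sharp$ onto
$\cS^\flat$, and $\Phi_1^\flat(a)=\Phi^\sharp(a^w)$. Fourier inversion gives
$t_2(\Phi,\zeta)=t_1(\Phi_1,\zeta)$. Hence $t_2^\sharp=t_1^\flat=c$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:sharp}]
The mirabolic group $GL_n\ltimes(N/N_1)$ of $GL_{n+1}$ acts on the space
$\vartheta$ of $(A_1,\psi_V^{-1})$-coinvariants of $\Pi$. The Whittaker
functionals of $\vartheta$ are those of $\Pi$. By exactness
$\cS(\varrho)\subset\vartheta$. For $\varphi\in\Pi^{op}$ and $a\in GL_n$ we have
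$W_\varphi(a)=\mu(a)\Phi_\varphi^\sharp(a)$, with compatible measures. So the
submodule $\cS^\sharp$ is carried isomorphically onto the compactly induced
representation, and $\cS^\sharp=\vartheta^{nd}$. Therefore, for every Bessel form
$b$ and every $\varphi$ whose image lies in $\vartheta^{nd}$,
\[
\alpha(\varphi,\zeta)=b^\sharp\int_{Z\bs GL_n}\mu^{-1}(a)W_\varphi(a)
W_\zeta(a)\,da.
\]
The same holds for $\Pi'$. The operator $\bM$ respects $\vartheta^{nd}$ by
functoriality, it commutes with the passage from $b$ to $\alpha$, and
$W_{\bM\varphi}=C_{\bG}^{-1}W_\varphi$. The claim follows.
\end{proof}

For the last claim consider the subspace
\[
\cI=\{\varphi\in\Pi:\varphi(g)\in\varrho[\xi(g)v_1]\otimes\pi
\text{ for all }g\in\bG\}.
\]
It is preserved by the stabilizer $S$ of $v_1$, which contains $\bB$ and all the
$A_k$. Put $P_0=ZG\overline N$ and
\[
\Xi_k=\{\xi\in\Hom(V_l,Y):\xi v_j\in y_j+Y_{j-1}\text{ for }j\le k\},\qquad
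\cX_k=\{g\in\bG:\xi(g)\in\Xi_k\}.
\]
The sets $\cX_k$ are closed, left $P_0$-invariant and right $\bB$-invariant. By
Witt's theorem $S$ is transitive on $P_0\bs\cX_1$. So, by induction in stages,
$\varphi\mapsto\phi=\Upsilon'\circ\varphi|_{\cX_1}$ identifies the $S$-module
$\cI$ with the locally constant functions $\phi:\cX_1\to\pi$ which have compact
support modulo $P_0$ and transform under $P_0$ by $\psi_Y^{-1}\otimes\pi$. This
description does not involve $s$.

Let $u_0\in N$ be the exponential of the map $v_j\mapsto y_j$,
$y_j^*\mapsto-v_j^*$ ($j\le\min(l,n)$), which kills the other basis vectors. Let
$r_0\in R$ be given by $y_j\mapsto v_j$ ($j\le\min(l-1,n)$) and zero on the other
$y_j$. Put $\eta=u_0r_0^{-1}\in\cP\cap\cX_l$ and
$\bB_\eta=\bB\cap\eta^{-1}P_0\eta$.

\begin{proposition}\label{prop:open}
For almost all $s$, every Bessel form $b$ on $\Pi\times I(\sigma)$ or on
$\Pi\times I(\sigma^w)$ satisfies
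\begin{equation}\label{eq:open}
b(\varphi,f)\doteq b^\flat\int_{\bB_\eta\bs\bB}\Psi(\phi(\eta g),g_Hf)\,
\psi_V(g)\,dg\qquad(\varphi\in\cI).
\end{equation}
The integrand has compact support, and the integral is not identically zero.
\end{proposition}

\begin{proof}[Proof of Claim~\ref{claim:flat}]
Apply \eqref{eq:open} to $b(\varphi,Mf)$ and to $(b\circ M)(\varphi,f)$, and use
$\Psi(W,Mf)=\gamma_0\Psi(W,f)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:open}]
As $\cI$ is independent of $s$, the two cases are the same, and we treat
$I(\sigma)$. For $g\in\cX_1$ put $x_i=g^{-1}y_i^*$ and
$X=\Span(x_1,\dots,x_n)$. The matrix of $\xi(g)$ is $((x_i,v_j))$. The group
$g^{-1}P_0g$ consists of the elements $p$ of the form
$px_i=x_i+c_ix_{i+1}+\cdots$, and for these
\begin{equation}\label{eq:fiber}
\phi(gp)=\psi\Bigl(\sum_{i<n}c_i\Bigr)\pi(p_G)\phi(g).
\end{equation}
Here $p_G$ is the action of $p$ on $X^\perp/X$, which $g$ identifies with $V$.

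\medskip
\emph{Step 1: $b(\varphi,f)$ depends only on the restriction of $\phi$ to
$\cX_l=P_0\eta\bB$.}
Let $g\in\cX_k\setminus\cX_{k+1}$, so that $k<\min(l,n)$. A vector
$x=\sum_{i>k}a_ix_i$ is orthogonal to $V_k$. Hence
\[
p:v\mapsto v+(v,x)v_k-(v,v_k)x
\]
lies in $D\cap g^{-1}P_0g$. It has $p_G=1$, $c_k=-a_{k+1}$ and $c_i=0$ for
$i\ne k$. Thus $p$ acts in \eqref{eq:fiber} by the scalar $\psi^{-1}(a_{k+1})$,
whereas $\psi_V^{-1}(p)=\psi^{-1}((x,v_{k+1}))$. Since $g\notin\cX_{k+1}$, these
differ for some $x$. By \cite[Theorem~6.9]{BZ1}, $b$ vanishes on the functions
supported off $\cX_l$.

For $g=\eta$ we have
\[
x_i=v_i^*\quad(i<l),\qquad x_l=z_l+v_l^*,\qquad x_i=z_i\quad(i>l),
\]
where only indices $i\le n$ occur. In particular $(x_i,v_j)=\delta_{ij}$. For any
$g\in\cX_l$ there are $v_j'\in v_j+V_{j-1}$ with $(x_i,v_j')=\delta_{ij}$. The
vectors $x_i,v_j'$ are linearly independent and have the same Gram matrix as for
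$\eta$. Witt's theorem gives an isometry carrying them to the vectors $x_i,v_j$
of $\eta$. Since $\varepsilon$ fixes the latter, we can take it in $\bG$, and
then it lies in $\bB$. Hence $\cX_l=P_0\eta\bB$.

\medskip
\emph{Step 2: $b$ is a multiple of the integral in \eqref{eq:open}.}
Let $g=\eta$. The map $\eta^{-1}:V\to X^\perp/X$ sends $v_j\mapsto-y_j$ and
$v_j^*\mapsto-y_j^*$ for $j\le\min(l-1,n)$. If $l\le n$, it sends $v_l$ to
$v_l-y_l\equiv\frac\rho4y_l^*-\frac12y_l$. It fixes the other basis vectors.
These are the identifications of Section~\ref{sec:integrals}. We check that
$p\mapsto(p_G,p_H)$ maps $\bB_\eta$ onto $B$. Its kernel lies in $D$, so it is
unipotent.

If $l>n$, then $\bB_\eta$ preserves the dual subspaces $V_n$ and $X$. It is the
product of the unitriangular subgroup of $GL(V_n)$ with
$\bB\cap SO((V_n+X)^\perp)$, and the second factor is $B$.

If $l\le n$, then $B<\bB_\eta$. Conversely, $x_l,\dots,x_n$ lie in
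$V_{l-1}^\perp$, where $D$ acts trivially modulo $V_{l-1}$. So $p_H\in B$ for all
$p\in\bB_\eta$. Also $D\cap\bB_\eta$ acts trivially on $X^\perp/X$, because it
moves the image of $V$ in $V'$ only by vectors of $V_{l-1}\cap X^\perp=0$.

For $p\in\bB_\eta$ put $d_j=(pv_{j+1},v_j^*)$. The relation
$(px_j,pv_{j+1})=0$ gives $c_j+d_j=0$ for $j<\min(l,n)$, and $d_n=0$ if $l>n$.
Therefore
\begin{equation}\label{eq:characters}
\psi_V(p)\,\psi\Bigl(\sum_{i<n}c_i\Bigr)=\theta(p).
\end{equation}
The groups $\bB$ and $\bB_\eta$ are unimodular. By Step~1 and Frobenius
reciprocity, $b$ is given on $\cI$ by the integral in \eqref{eq:open}, with
$\Psi$ replaced by some form satisfying \eqref{eq:equivariance}. Let $J(\phi,f)$
denote the integral with $\Psi$ itself. The construction of
Section~\ref{sec:forms} applies to $J$ and defines $J^\flat$, because
$\varphi\mapsto\Phi_\varphi$ maps $\cI\cap\Pi^{op}$ onto $\cS^\flat$. We will
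prove $J^\flat\doteq1$. Then $\Psi\neq0$, multiplicity one makes $b$ a multiple
of $J$, and \eqref{eq:open} follows.

\medskip
\emph{Step 3: $J^\flat\doteq1$.}
Since $J^\flat$ is rational in $q^{-s}$, we may assume that $\Psi$ converges
absolutely. Insert its definition and use \eqref{eq:fiber} and
\eqref{eq:characters}. With $\chi=\psi_Y\psi_V$ and
$\bB_0=DU_H\cap\eta^{-1}ZU_G\overline N\eta$, we obtain
\[
J(\phi,f)\doteq\int_{U_H\bs H}\ell(h\phi)\Upsilon(f(h))\,dh,\qquad
\ell(\phi)=\int_{\bB_0\bs DU_H}\Upsilon_\pi(\phi(\eta p))\chi(p)\,dp.
\]
Also put $\ell_k(\phi)=\int_{N\cap\cX_k}\Upsilon_\pi(\phi(u))\,du$. This
integrand has compact support, as $P_0N$ is closed. The functional $\ell_1$ is
$(A_1,\psi_V^{-1})$-equivariant. In Step~4 we show
\begin{equation}\label{eq:ell}
\ell(\phi)\doteq\int_R\ell_1(r\phi)\,dr.
\end{equation}
Granting this, the form $\beta$ attached to $J$ is
\[
\beta(\phi,\zeta)\doteq\int_{Z\bs GL_n}\ell(a\phi)W_\zeta(a)
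\delta_Q^{-1/2}(a)\,da
\doteq\int_{Z\bs GL_n}\Bigl(\int_R\ell_1(ar\phi)\,dr\Bigr)W_\zeta(a)
\mu^{-1}(a)\,da.
\]
The inversion formula of Lemma~\ref{lemma:exchange} is a finite sum depending
only on $\phi$, so it may be applied under the $da$-integral. It gives
\[
\alpha(\phi,\zeta)\doteq\int_{Z\bs GL_n}\ell_1(a\phi)W_\zeta(a)\mu^{-1}(a)\,da.
\]
For $\varphi\in\cI\cap\Pi^{op}$ we have
$\ell_1(a\phi)=\mu(a)\Phi_\varphi^\flat(a)$. Hence $J^\flat\doteq1$.

\medskip
\emph{Step 4: proof of \eqref{eq:ell}.}
We compute in $\cP/K<GL(Y\oplus V_l)$. The groups $DU_H$ and
$\cP\cap ZU_G\overline N$ have the same image there. It is
$L=(Z\times Z')\ltimes R$, where $Z'<GL(V_l)$ is the unitriangular subgroup. The
function
\[
\Theta(g)=\int_{(K\cap U_G)\bs K}\Upsilon_\pi(\phi(ug))\,du
\qquad(g\in\cP\cap\cX_1)
\]
factors through $\cP/K$ and satisfies $\Theta(pg)=\chi^{-1}(p)\Theta(g)$ for
$p\in L$. Write
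$u(\xi)=\left(\begin{smallmatrix}1&\xi\\0&1\end{smallmatrix}\right)$ and
$L_0=L\cap u_0^{-1}Lu_0$. Since $r_0\in L$ and $\chi(r_0)=1$,
\[
\ell(\phi)\doteq\int_{L_0\bs L}\Theta(u_0p)\chi(p)\,dp,\qquad
\ell_k(\phi)\doteq\int_{\Xi_k}\Theta(u(\xi))\,d\xi.
\]
We use one matrix identity, valid when $1+\xi r$ is invertible:
\begin{equation}\label{eq:matrix}
u(\xi)\begin{pmatrix}1&0\\r&1\end{pmatrix}
=\begin{pmatrix}1+\xi r&0\\r&(1+r\xi)^{-1}\end{pmatrix}
u\bigl((1+\xi r)^{-1}\xi\bigr).
\end{equation}
Let $R_k^+=\Hom(Y/Y_k,Fv_k)$. The product $R^+$ of these groups consists of the
$r\in R$ with $rY_j\subset V_{j-1}$ for all $j\le l$.

For $\xi\in\Xi_l$, identity \eqref{eq:matrix} shows that
$u(\xi)r\in L\,u(\Xi_l)$ if and only if $r\in R^+$. Moreover $u(\Xi_l)$ is the
orbit of $u_0$ under conjugation by $Z\times Z'$. It follows that $L_0$ is
contained in $L^+=(Z\times Z')R^+$, and that $Z\times Z'$ is transitive on
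$L_0\bs L^+$. For $p\in Z\times Z'$ we have
$\Theta(u_0p)\chi(p)=\Theta(p^{-1}u_0p)$. So the integral over $L_0\bs L^+$ is a
positive multiple of $\ell_l(\phi)$, and
\[
\ell(\phi)\doteq\int_{R^+\bs R}\ell_l(r\phi)\,dr.
\]

Next let $r\in R_k^+$, say $r(y)=(y,y^*)v_k$ with $y^*\in Y^*$ orthogonal to
$Y_k$. The substitution $\xi\mapsto(1+\xi r)^{-1}\xi$ preserves $\Xi_k$, its
measure and the value of $(\xi v_{k+1},y^*)$. Hence \eqref{eq:matrix} gives
\[
\ell_k(r\phi)\doteq\int_{\Xi_k}\Theta(u(\xi))\,
\psi\bigl((\xi v_{k+1}-y_{k+1},y^*)\bigr)\,d\xi.
\]
By Fourier inversion,
$\int_{R_k^+}\ell_k(r\phi)\,dr\doteq\ell_{k+1}(\phi)$. The function
$r\mapsto\ell_1(r\phi)$ has compact support by Lemma~\ref{lemma:exchange}.
Integrating it successively over $R_1^+,\dots,R_{l-1}^+$ and $R^+\bs R$ proves
\eqref{eq:ell}.
\end{proof}

\section{The g.c.d.}\label{sec:gcd}

A section of $I(\sigma)$ is \emph{holomorphic} if its restriction to a fixed
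special maximal compact subgroup is a polynomial in $q^{\pm s}$. It is
\emph{good} if it is holomorphic or is the image of a holomorphic section under
$M^*(\widetilde\tau,1-s)$. The function $\gcd(\pi\times\tau,s)$ is the generator
$E(q^{-s})^{-1}$, with $E$ a polynomial and $E(0)=1$, of the fractional ideal
spanned by the integrals of good sections. The function $M_\tau(s)^{-1}$ is the
product of the minimal polynomials which remove the poles of $M^*(\tau,s)$ and of
$M^*(\widetilde\tau,1-s)$. In this section $\pi$ and $\tau$ are tempered.

\begin{claim}\label{claim:holomorphic}
For a holomorphic section $f$, $\Psi(W,f)$ is holomorphic in $\Re(s)>0$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:gcd}]
The deduction from the claim is that of \cite[\S9.1]{K}. The normalized operators
permute the good sections. So, up to a unit of $\C[q^{-s},q^s]$, the
Rankin-Selberg factor is
$\gcd(\pi\times\widetilde\tau,1-s)/\gcd(\pi\times\tau,s)$. Shahidi's factor is
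the corresponding quotient of $L$-functions (\cite[\S7]{Sh90}). By
Theorem~\ref{thm:main}, the functions
\[
\Delta(s)=\frac{L(\pi\times\tau,s)}{\gcd(\pi\times\tau,s)}\qquad\text{and}\qquad
\frac{L(\pi\times\widetilde\tau,1-s)}{\gcd(\pi\times\widetilde\tau,1-s)}
\]
differ by a unit. In $\Re(s)>0$ the function $L(\pi\times\tau,s)$ has neither
zeros nor poles (\cite[\S4]{CS}). There $\Delta$ is holomorphic, and by
Claim~\ref{claim:holomorphic} its zeros, with multiplicity, are among the poles
of $M^*(\widetilde\tau,1-s)$. Likewise, in $\Re(s)<1$ it is holomorphic and its
zeros are among the poles of $M^*(\tau,s)$. This proves the first assertion.

Under the additional hypothesis, the poles of these two operators are among those
of $L(\tau,Sym^2,2s)$ and $L(\widetilde\tau,Sym^2,2-2s)$ respectively. By
\cite[Proposition~7.2]{Sh90}, these lie outside the respective half-planes. So
$\Delta$ is a unit, and $\Delta=1$ because it takes the value $1$ at $q^{-s}=0$.
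\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:holomorphic}]
We prove the equivalent statement for $I(\sigma^w)$ and $\Re(s)<1$. Given $W$ and
a holomorphic section $f$, choose $\phi$ with $\phi(\eta)=W$ whose restriction to
$\eta\bB$ has sufficiently small support modulo $\bB_\eta$. Then the integral in
\eqref{eq:open} is a fixed positive multiple of $\Psi(W,f)$. The section
$\varphi\in\cI$ corresponding to $\phi$ is polynomial in $q^{\pm s}$. By
Proposition~\ref{prop:open} and Claim~\ref{claim:start}, $\Psi(W,f)$ is a
constant multiple of $b_0(\bM\varphi,f)$.

The form $b_0$ is an integral over a compact set, so it introduces no poles. The
operator $\bM$ acts on a representation induced from
$\widetilde\tau|\det|^{1-s}\otimes\pi^w$. For tempered $\pi$ and $\tau$ it is
holomorphic in $\Re(s)<1$ (\cite[Proposition~IV.2.1]{W03}).
\end{proof}

\end{document}
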